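\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\supp{{\rm supp}}
\def\lcm{{\rm lcm}}
\def\conv{{\rm conv}}
\def\fr{{\rm F}}
\def\la{\lambda}

\begin{document}

\title{\bf The Optimal Guarantee for Nonlinear Optimization\\
over a Weighted Independence System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimization of an arbitrary function of the total weight over an
independence system given by a linear-optimization oracle, with weights drawn
from a fixed $p$-tuple $a$ whose largest entry is $\Delta$. Lee, Onn and
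Weismantel showed that an $r$-best solution can be found in polynomial time
with $r\le(2\Delta)^p$. We determine the smallest possible $r$ for every $a$:
it is achieved in polynomial time, and any smaller value requires exponentially
many queries, even with randomization. We prove that this value is at most
$(\Delta-1)(\Delta-2)/2$, which is sharp for every $\Delta$. In particular, we
show that an optimal solution can be found in polynomial time if and only if
the weights form a chain under divisibility.
\end{abstract}

\section{Introduction}

A nonempty set $S\subseteq\{0,1\}^n$ is an \emph{independence system} if it is
closed downward in the componentwise order. Fix a tuple $a=(a_1,\dots,a_p)$
that is \emph{primitive}, meaning that $a_1<\dots<a_p$ are positive integers
with greatest common divisor $1$, and put $\Delta:=a_p$. This article is about
the following problem.

\vskip.2cm\noindent{\bf Nonlinear optimization over a weighted independence
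system.} The input consists of an independence system $S\subseteq\{0,1\}^n$, a
vector $w\in\{a_1,\dots,a_p\}^n$, and a function $f:\Z\to\R$. The task is to
solve $\min\{f(wx):x\in S\}$.

\vskip.2cm\noindent
Access to $S$ is through a \emph{linear-optimization oracle}, which returns a
maximizer of $cx$ over $S$ for any $c\in\Z^n$. Access to $f$ is through a
\emph{comparison oracle}, which decides whether $f(u)\le f(v)$. A point
$x^*\in S$ is an \emph{$r$-best solution} if
\[
|\{f(wx)\,:\,x\in S,\ f(wx)<f(wx^*)\}|\ \le\ r\,.
\]

Over a matroid the problem can be solved exactly in polynomial time \cite{B+},
and there are even fixed-parameter algorithms with parameter $\Delta$
\cite{ERW}. General independence systems were treated by Lee, Onn and
Weismantel \cite{LOW}; see also the survey \cite{HKLW}. They find an
$r(a)$-best solution in polynomial time, where $r(a)\le(2\Delta)^p$ is a sum of
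$(\Delta+1)^p$ Frobenius numbers, and they remark that each Frobenius number
can be replaced by the corresponding number of gaps. Both sums can be
exponentially large: for $a=(1,2,\dots,\Delta)$ with $\Delta\ge3$ they are at
least $\Delta^{\Delta-2}$. Their solution is optimal when $a$ is
\emph{divisible}, that is, when $a_i$ divides $a_{i+1}$ for all $i<p$. In the
other direction, they prove that an optimal solution requires exponential time
for $a=(2,3)$. They ask for tighter bounds, and for a characterization of the
tuples that allow exact optimization. Their later article \cite{LOW2} shows
that no constant $r$ is achievable for two weight vectors. For one weight
vector, we know of no improvement on the bounds of \cite{LOW}.

We determine the best guarantee for every $a$. It is a computable number
$\rho(a)$, defined in purely arithmetic terms in Definition \ref{rho}. We prove
the following theorem.

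\begin{theorem}\label{Main}
For every primitive tuple $a$ there is a deterministic algorithm that finds a
$\rho(a)$-best solution of $\min\{f(wx):x\in S\}$ in time polynomial in $n$.
Moreover:
\begin{enumerate}
\item $\rho(a)\le\frac12(\Delta-1)(\Delta-2)$, with equality whenever
$\Delta-1$ is an entry of $a$.
\item $\rho(a)=0$ if and only if $a$ is divisible.
\item If $p\ge2$ and the $a_i$ are pairwise coprime, then
$\rho(a)=\frac12(a_{p-1}-1)(a_p-1)$.
\end{enumerate}
\end{theorem}

The next theorem shows that there is no tuple for which this can be improved.

\begin{theorem}\label{Main2}
Let $a$ be a primitive tuple with $\rho(a)\ge1$. Every algorithm, possibly
randomized, that on every instance finds a $(\rho(a)-1)$-best solution with
probability at least $\frac12$ makes $2^{\Omega(n)}$ queries to the oracle of
$S$ in the worst case.
\end{theorem}

Thus, for arbitrary weights in $\{1,\dots,\Delta\}$, the best guarantee
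achievable in polynomial time is exactly $\binom{\Delta-1}{2}$. Also, exact
optimization is possible in polynomial time precisely for divisible tuples.
Our algorithm makes $O(n^{\Delta^2})$ queries to the oracle of $S$, and we show
that an exponent of order $\Delta^2$ is in general necessary for the guarantee
$\rho(a)$.

The algorithm is that of \cite{LOW}, supplemented by an enumeration of the
small independent sets. The analysis in \cite{LOW} partitions $S$ and adds up
the numbers of values missed in the parts. Our gain comes from the fact that a
value missed in one part is usually found in another, and $\rho(a)$ measures
this exactly.

After fixing notation in \S\ref{Notation}, we define $\rho(a)$ in
\S\ref{Hidden} and prove Parts 2 and 3 of Theorem \ref{Main}. In
\S\ref{Residues} we show that any set of gaps of a monoid meets many residue
classes, and in \S\ref{Counting} we deduce Part 1. The algorithm is in
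\S\ref{Algorithm}, and the lower bounds are in \S\ref{LowerBound}. We close
with some questions in \S\ref{Discussion}.

\section{Some Notation}\label{Notation}

We mostly keep the notation of \cite{LOW}. The nonnegative integers are $\Z_+$,
and $x^+:=\max\{x,0\}$, componentwise for vectors. Given $w$, let
$N_i:=\{j:w_j=a_i\}$. For $x\in\{0,1\}^n$ let $\la_i(x):=|\supp(x)\cap N_i|$
and $\la(x):=(\la_1(x),\dots,\la_p(x))$; then $wx=\la(x)a$. Sums, differences
and multiples of sets of integers are taken elementwise. Constants in
asymptotic notation may depend on $a$.

For nonempty $I\subseteq\{1,\dots,p\}$ put $a_I:=(a_i:i\in I)$ and
$g_I:=\gcd(a_I)$. For a tuple $u$ of positive integers, $M(u)$ is the monoid of
nonnegative integer combinations of its entries. For $\mu\in\Z_+^p$ put
$M(a,\mu):=\{za:z\in\Z_+^p,\ z\le\mu\}$. If $u$ is primitive, then its
\emph{gap set} $G(u):=\Z_+\setminus M(u)$ is finite. The gap set is empty
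exactly when $1$ is an entry of $u$, and otherwise its largest element is the
\emph{Frobenius number} $\fr(u)$. We use two classical results, for which see
\cite{Bra,RA}.
\begin{itemize}
\item (Schur) If $u$ is primitive with all entries in $[2,c]$, then
$\fr(u)\le c^2-3c+1$.
\item (Sylvester) For coprime $2\le b<c$ we have $\fr(b,c)=(b-1)(c-1)-1$. The
gaps are the positive elements of $\fr(b,c)-M(b,c)$, and there are
$\frac12(b-1)(c-1)$ of them.
\end{itemize}
We also use the familiar \emph{zero-sum principle}: any sequence of $m$
integers has a nonempty subsequence whose sum is divisible by $m$.

\section{Hidden Values}\label{Hidden}

Consider the points $x\in S$ for which $\la_i(x)$ is large for $i\in I$ and
equals a given small number $\mu_i$ for $i\notin I$. Suppose that we know a
heaviest such point, of weight $t$. The weights of the others lie in
$t-g_I\Z_+$. The weights that we can actually produce are those obtained by
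deleting elements from the known point. This motivates the following
definition.

\begin{definition}\label{rho}
A \emph{block} is a triple $(I,\mu,t)$, where
$\emptyset\ne I\subseteq\{1,\dots,p\}$, the tuple $\mu\in\Z_+^p$ vanishes on
$I$, and $t\in\Z$ satisfies $t\equiv\mu a\pmod{g_I}$. Its \emph{range} and its
\emph{visible set} are, respectively,
\[
t-g_I\Z_+\qquad\mbox{and}\qquad t-M(a_I)-M(a,\mu)\,.
\]
A \emph{pattern} is a finite set of blocks. An integer is \emph{hidden} by the
pattern if it lies in the range of some block and in the visible set of no
block. Finally, $\rho(a)$ is the supremum, over all patterns, of the number of
hidden integers.
\end{definition}

If $H$ is the hidden set of a pattern and $(I,\mu,t)$ is one of its blocks,
then by the definition and Schur's bound,
\begin{equation}\label{window}
H\cap(t-g_I\Z_+)\ \subseteq\ t-g_I\,G(a_I/g_I)\ \subseteq\ (t-\Delta^2,\,t)\,.
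\end{equation}
In particular $H$ is finite.

\begin{proposition}\label{easy}
For every nonempty $I$ we have $\rho(a)\ge|G(a_I/g_I)|$. Furthermore, Parts 2
and 3 of Theorem \ref{Main} hold.
\end{proposition}

\begin{proof}
The pattern with the single block $(I,0,0)$ hides $-g_IG(a_I/g_I)$. This gives
the first assertion.

If $a$ is divisible, then every $a_I/g_I$ has an entry $1$, so nothing is
hidden, by (\ref{window}). If $a_i$ does not divide $a_{i+1}$, then for
$I=\{i,i+1\}$ both entries of $a_I/g_I$ exceed $1$, so $\rho(a)\ge1$.

Now let the $a_i$ be pairwise coprime, and let $H$ be a nonempty hidden set.
Take a block $(I,\mu,t)$ whose range contains $\max H$. By (\ref{window}), $I$
contains two indices $i<j$. Hence $g_I=1$, and the range contains all of $H$.
Therefore $|H|\le|G(a_I)|\le|G(a_i,a_j)|\le\frac12(a_{p-1}-1)(a_p-1)$. The
first assertion with $I=\{p-1,p\}$ gives the reverse inequality for $\rho(a)$.
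\end{proof}

In general, several blocks together can hide more than any single block.

\begin{example}
Let $a=(1,2g,3g)$. Only the range of a block with $I=\{2,3\}$ can contain a
hidden value, and by (\ref{window}) it contains at most one. Looking at the
largest hidden value in a residue class modulo $g$, we see that each class
contains at most one. Conversely, the blocks $(\{2,3\},(h,0,0),t_h)$ with
$t_h:=h(1-3g)$ and $0\le h<g$ hide the $g$ values $t_h-g$. So $\rho(a)=g$.
\end{example}

\section{Gap Sets and Residue Classes}\label{Residues}

For $B\subseteq\Z$ and $m\ge1$, let $\nu_m(B)$ be the number of residue classes
modulo $m$ that meet $B$. For an integer $c\ge3$, let $q$ be the least prime
not dividing $c$, and put $c^*:=c-q$. Note that $1\le c^*\le c-2$. Define
\[
\nu^c_m(B):=\nu_m(B)\quad\mbox{for }m\ne c^*,\qquad\qquad
\nu^c_{c^*}(B):=c^*.
\]
Thus all classes modulo $c^*$ are counted, whether or not they meet $B$.

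\begin{theorem}\label{GapTheorem}
Let $c\ge3$ be an integer, let $u$ be a primitive tuple with entries at most
$c$, and let $B\subseteq G(u)$. Then the following hold:
\begin{enumerate}
\item $|B|\le\sum_{m=1}^{c-1}\nu_m(B)$.
\item $|B|\le\sum_{m=1}^{c-2}\nu^c_m(B)$.
\end{enumerate}
\end{theorem}

We need an averaging lemma. Its proof is a computation, given in the Appendix.

\begin{lemma}\label{matrix}
For $d\ge2$ and $j\in\{1,\dots,d\}$ there is a doubly stochastic $d\times d$
matrix $(x_{ik})$ with the following properties:
\begin{enumerate}
\item If $e$ divides $d$, and $e<d$ or $i=j$, then the sum of $x_{ik}$ over the
$k$ in any one residue class modulo $e$ is $1/e$.
\item $\sum_{i,k}x_{ik}(k-i)^+\le d(d+1)/8$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{GapTheorem}]
Write $\nu_m:=\nu_m(B)$ and $T:=\sum_{m=1}^{c-2}m=\binom{c-1}{2}$. Both parts
follow at once if
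\begin{equation}\label{star}
|B|\ \le\ \sum_{m=1}^{c-2}\nu_m\,,
\end{equation}
so we assume throughout that (\ref{star}) fails. In particular
$B\ne\emptyset$. Deleting entries of $u$ can only enlarge the gap set, so we
may assume that no proper subtuple of $u=(u_1,\dots,u_l)$ is primitive. We may
also assume that $u_l=c$, since Part 1 for a smaller value of $c$ implies
(\ref{star}).

Any $m$ consecutive integers include at most $\nu_m$ elements of $B$. Hence,
for every finite set $W$ of moduli,
\begin{equation}\label{intervals}
\Big|B\cap\Big[1,\sum_{m\in W}m\Big]\Big|\ \le\ \sum_{m\in W}\nu_m\,.
\end{equation}
As (\ref{star}) fails, this shows that $\fr(u)>T$.

We first rule out $l\ge3$ by a standard reduction (compare \cite{Bra,Lew}). Put
$e:=\gcd(u_1,\dots,u_{l-1})$ and $u':=(u_1,\dots,u_{l-1})/e$. By minimality,
$e\ge2$ and no entry of $u'$ is $1$. So $e\le c/3$. Every integer becomes
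divisible by $e$ after subtracting $ju_l$ for some $0\le j<e$. With Schur's
bound this gives
\[
\fr(u)\ \le\ e\,\fr(u')+(e-1)c\ \le\ c^2/e-4c+e(c+1)\,.
\]
The right-hand side is convex in $e$. It equals $(c-2)^2/2$ at $e=2$ and
$c(c-2)/3$ at $e=c/3$. Both values are at most $T$, a contradiction.

So $u=(b,c)$. Put $d:=c-b$, which is coprime to both $b$ and $c$, and
\[
F\ :=\ \fr(b,c)\ =\ 2T-(d-1)(c-1)-1\,.
\]
From $F>T$ we get $d<b$. By Sylvester's theorem, the gaps are the positive
elements of the \emph{rows}
\[
R_k\ :=\ \{F-(k-1)b-jd\,:\,0\le j<k\}\,,\qquad k=1,2,\dots
\]
The largest element of $R_k$ is $(c-1-k)b-d$, so only the rows with $k\le c-2$
contain gaps. If $d=1$, then $R_k$ consists of $k$ consecutive integers, and
(\ref{star}) holds. Therefore
\[
2\ \le\ d\ <\ b\,.
\]
The plan is to show that the failure of (\ref{star}) forces many of the $\nu_m$
to be at least $m/2$. The large moduli with this property will then pay for the
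error made in charging row $k$ to the moduli near $k$.

\medskip\noindent\emph{Claim 1:} If $X$ is an integer with $T\le X\le2T$, then
at most $(2T-X)/4$ gaps exceed $X$.

\medskip\noindent\emph{Proof of Claim 1:} Suppose that some gap exceeds $X$.
Let $(k,j)$, with $0\le j<k$, be the lexicographically last pair with
$F-(k-1)b-jd>X$. Then at most $\binom k2+j+1$ gaps exceed $X$. We have
\[
(k-1)b\ <\ F-T\ =\ \binom b2-\binom d2-1\,,
\]
so $2k\le b$. Using $(d-1)(c-1)\ge b$, $d\ge2$ and $k\ge j+1$, we obtain
\begin{align*}
2T-X\ &\ge\ (k-1)b+jd+(d-1)(c-1)+2\\
&\ge\ 2k^2+2j+2\ \ge\ 4\Big(\binom k2+j+1\Big)\,.
\end{align*}

\medskip\noindent\emph{Claim 2:} If $1\le m\le c-2$ and
$s:=\nu_m+\nu_{m+1}\le m$, then $|B|\le sT/(2m+1)$.

\medskip\noindent\emph{Proof of Claim 2:} Suppose not. By the Chinese remainder
theorem, any $m(m+1)$ consecutive integers include at most
$\nu_m\nu_{m+1}\le s^2/4$ elements of $B$. Let $X=jm(m+1)$ be the largest
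multiple of $m(m+1)$ smaller than $F$. Then $|B|\le(j+1)s^2/4$, and so
$(j+1)s>4T/(2m+1)$. Since $m(2m+1)<4T$, this forces $j\ge1$. Consequently
\begin{equation}\label{large}
js\ >\ \frac{2T}{2m+1}\qquad\mbox{and}\qquad
X\ \ge\ js(m+1)\ >\ \frac{2T(m+1)}{2m+1}\ >\ T\,.
\end{equation}
By the first inequality, $\psi(y):=yT/(2m+1)-jy^2/4$ is decreasing for
$y\ge s$. By the second,
\[
\psi(s)\ \ge\ \psi(m)\ =\ \frac{2T-X}{4}+\frac{X}{4(m+1)}-\frac{T}{2(2m+1)}
\ \ge\ \frac{2T-X}{4}\,.
\]
Claim 1 now gives $|B|\le js^2/4+\psi(s)=sT/(2m+1)$, a contradiction.

\medskip\noindent\emph{Claim 3:} For $1\le m\le c-2$ we have
$\max\{\nu_m,\nu_{m+1}\}\ge(m+1)/2$.

\medskip\noindent\emph{Proof of Claim 3:} Put $\nu_0:=0$. One of the sets
$\{0,\dots,c-2\}$ and $\{1,\dots,c-2\}$ splits into pairs $\{m,m+1\}$, and the
numbers $2m+1$ add up to $T$. As (\ref{star}) fails, for one of these pairs
$s:=\nu_m+\nu_{m+1}$ satisfies $|B|>sT/(2m+1)$. Then $s\ge m+1$; this follows
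from Claim 2 if $m\ge1$, and from $\nu_1=1$ if $m=0$. Hence $|B|>T/2$. Applying
Claim 2 again, we get $\nu_m+\nu_{m+1}\ge m+1$ for every $1\le m\le c-2$.

\medskip\noindent\emph{Claim 4:} With $\beta_k:=|B\cap R_k|$, we have
\[
\sum_{k=1}^{b-1}\beta_k\ \le\ \sum_{m=1}^{b-1}\nu_m+\frac{(c-2)(d+1)}{8}\,.
\]

\noindent\emph{Proof of Claim 4:} Put $\beta_k:=\nu_k:=0$ for $k\le0$. Going
down from $b-1$, cover $\{1,\dots,b-1\}$ by
$\lceil(b-1)/d\rceil\le(c-2)/d$ disjoint groups of $d$ consecutive integers.
Fix a group $K$. Index the matrix of Lemma \ref{matrix} by $K\times K$, taking
for $j$ the multiple of $d$ in $K$. We show that every $m\in K$ satisfies
\begin{equation}\label{average}
\sum_{k\in K}x_{mk}\beta_k\ \le\ \nu_m+\sum_{k\in K}x_{mk}(k-m)^+\,.
\end{equation}
For $m\le0$ this follows from $\beta_k\le k^+$. Let $m\ge1$ and
$e:=\gcd(m,d)$. Let $\nu_{m,k}$ be the number of classes modulo $m$ that meet
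$B$ and lie in $F-(k-1)b+e\Z$. Among any $m$ consecutive terms of an arithmetic
progression with difference $d$, each class modulo $m$ occurs at most $e$
times. So $\beta_k\le e\nu_{m,k}+(k-m)^+$. The number $\nu_{m,k}$ depends only
on $k$ modulo $e$, and its sum over a full set of residues $k$ is $\nu_m$,
because $\gcd(b,e)=1$. Also, $e=d$ only for $m=j$. Hence Part 1 of the lemma
gives $\sum_kx_{mk}\,e\nu_{m,k}=\nu_m$, and (\ref{average}) follows.

Summing (\ref{average}) over $m\in K$ and using Part 2 of the lemma, we get
$\sum_{k\in K}\beta_k\le\sum_{m\in K}\nu_m+d(d+1)/8$. Summing over the groups
proves Claim 4.

\medskip
It remains to account for the rows $R_k$ with $k\ge b$. Their elements have the
form $tb-jd$ with $t=c-1-k\le d-1$ and $j\ge1$. For $1\le i\le d$, the number
of these elements that exceed $(d-i)b$ is at most
$\sum_{t=d-i+1}^{d-1}(t-d+i)b/d=\binom i2b/d$. We combine this with Claim 4 and
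(\ref{intervals}). For every set $W$ of $d-i$ moduli, each at least $b$, we
obtain
\begin{equation}\label{final}
|B|\ \le\ \sum_{m=1}^{b-1}\nu_m+\sum_{m\in W}\nu_m+E_i\,,\qquad
E_i:=\frac{(c-2)(d+1)}{8}+\binom i2\frac bd\,.
\end{equation}
Let $h:=\lfloor d/2\rfloor$. In each case below we select $h$ moduli to pay for
the error term, and let $W$ consist of the other available moduli $m\ge b$.

For Part 1, select from each of the pairs $\{c-2i,c-2i+1\}$, $i=1,\dots,h$, a
modulus with the larger value of $\nu_m$. By Claim 3 the selected values add up
to at least $h(c-h)/2$. Let $W$ consist of the other $d-h$ moduli in
$\{b,\dots,c-1\}$. Substituting $b=c-d$, we find
\begin{equation}\label{surplus}
\frac{h(c-h)}2-E_h\ =\
\begin{cases}
\dfrac c8+\dfrac14\,,& d\mbox{ even},\\[2ex]
\dfrac{c(d-3)}{8d}+\dfrac12\,,& d\mbox{ odd}.
\end{cases}
\end{equation}
This is positive, so (\ref{final}) proves Part 1.

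For Part 2, note that $d$ has a prime factor, and it does not divide $c$. Hence
$b\le c^*\le c-2$. We select $h$ moduli in $\{b,\dots,c-2\}$, including $c^*$.
Then $|W|=d-(h+1)$, and it suffices to show that the selected values
$\nu^c_m(B)$ add up to at least $E_{h+1}$.

If $d$ is even, then $c$ is odd and $c^*=c-2$. Select as in Part 1, except that
from the pair $\{c-2,c-1\}$ we take $c^*$. It contributes $c-2$ in place of
$(c-1)/2$. Since $E_{h+1}-E_h=b/2$, equation (\ref{surplus}) shows that the sum
exceeds $E_{h+1}$ by at least $\frac c8+\frac14+\frac{d-3}2>0$.

If $d$ is odd, split $\{b,\dots,c-2\}$ into $h$ pairs $\{m,m+1\}$. Select $c^*$
from its pair, and select from the other pairs by Claim 3. Each pair
contributes at least $(m+1)/2$, and the pair of $c^*$ contributes at least
$m\ge(m+1)/2+(b-1)/2$. So the sum is at least
\[
\frac{h(b+h)}2+\frac{b-1}2\ =\ E_{h+1}+\frac{(h+1)(b-d)}{4d}\ >\ E_{h+1}\,.
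\]
This proves Part 2 and the theorem.
\end{proof}

\section{Counting Hidden Values}\label{Counting}

We now prove Part 1 of Theorem \ref{Main}. The blocks of a pattern may use many
different moduli $g_I$ and may overlap in complicated ways. Theorem
\ref{GapTheorem} lets us charge all of their hidden values to one common supply
of residue classes.

\begin{theorem}\label{Bound}
Every primitive tuple $a$ satisfies $\rho(a)\le\binom{\Delta-1}{2}$. Equality
holds if $\Delta-1$ is an entry of $a$.
\end{theorem}

\begin{proof}
If $\Delta\le2$ then $a$ is divisible and $\rho(a)=0$, so let $\Delta\ge3$. For
$A\subseteq\Z$ put
\[
\Phi(A)\ :=\ \sum_{m=1}^{\Delta-2}\nu^\Delta_m(A)\ \le\ \binom{\Delta-1}{2}\,.
\]
Let $H$ be the hidden set of a pattern. We prove by induction on $|A|$ that
$|A|\le\Phi(A)$ for all $A\subseteq H$. This is clear for $A=\emptyset$.
Otherwise take a block $(I,\mu,t)$ whose range contains $\max A$. Put $g:=g_I$
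and $A':=A\cap(t+g\Z)$. Then $A'$ is nonempty, and it lies in the range of the
block because $\max A\le t$. By (\ref{window}),
\[
B\ :=\ (t-A')/g\ \subseteq\ G(a_I/g)\,.
\]
If $g=1$, then $A'=A$, and Part 2 of Theorem \ref{GapTheorem} with $c=\Delta$
gives $|A|\le\Phi(A)$.

Let $g\ge2$ and $c:=\lfloor\Delta/g\rfloor$. As $G(a_I/g)\ne\emptyset$, we have
$c\ge3$. The moduli $gm$ with $1\le m\le c-1$ are at most
$\Delta-g\le\Delta-2$. None of them equals $\Delta^*=\Delta-q$, where $q$ is
the least prime not dividing $\Delta$. Indeed, otherwise $g\le q$ and $g$
divides $\Delta-q$. But every prime up to $q$ divides exactly one of $\Delta$
and $q$, so none of these primes divides $\Delta-q$.

No class modulo $gm$ meets both $A'$ and $A\setminus A'$. Hence
$\nu_{gm}(A)=\nu_{gm}(A\setminus A')+\nu_m(B)$. The other terms of $\Phi$ are
monotone under inclusion. By induction and Part 1 of Theorem \ref{GapTheorem},
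\[
\Phi(A)\ \ge\ \Phi(A\setminus A')+\sum_{m=1}^{c-1}\nu_m(B)\ \ge\
|A\setminus A'|+|B|\ =\ |A|\,.
\]
Taking $A=H$ proves the bound. The statement about equality follows from
Proposition \ref{easy}, since $|G(\Delta-1,\Delta)|=\binom{\Delta-1}{2}$.
\end{proof}

\begin{corollary}
The number $\rho(a)$ can be computed from $a$ by a finite search.
\end{corollary}

\begin{proof}
Take a pattern that hides $\rho(a)$ values. We simplify it without reducing
their number. For each hidden value keep one block whose range contains it, and
discard the rest. At most $\binom{\Delta-1}{2}$ blocks remain. By the zero-sum
principle, we may decrease each $\mu$ until $\sum_i\mu_i<g_I$, keeping $\mu a$
fixed modulo $g_I$. This only shrinks visible sets.

Let $L:=\lcm(a)$. If two consecutive values of $t$ differ by more than
$\Delta^2+L$, subtract $L$ from every $t$ above this jump. The visible set $V$
of a moved block becomes $V-L\subseteq V$. By (\ref{window}), the hidden values
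in the ranges of the moved blocks move with them and stay above all unmoved
$t$. The other hidden values stay hidden. Repeat this as long as possible, and
then translate the whole pattern by a multiple of $L$ so that the least $t$
lies in $[0,L)$. Only finitely many patterns have the resulting form, and their
hidden sets can be listed using (\ref{window}).
\end{proof}

\section{Obtaining a $\rho(a)$-Best Solution}\label{Algorithm}

Definition \ref{rho} pretends that elements of weight $a_i$, for $i\in I$, can
be deleted without limit. The following exchange lemma justifies this for all
but small values.

\begin{lemma}\label{exchange}
Let $\la\in\Z_+^p$ and $z\in\Z^p$ satisfy $z\le\la$ and $za\ge\Delta^2$.
Suppose that $\la_i\ge\Delta$ whenever $z_i<0$. Then $za\in M(a,\la)$.
\end{lemma}

\begin{proof}
We use induction on $\sum_i(-z_i)^+$. If $z\ge0$ there is nothing to prove, so
let $z_j<0$. The multiset with $z_i^+$ copies of each $a_i$ has sum greater
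than $\Delta^2$, so it has at least $a_j$ members. By the zero-sum principle,
some nonempty collection of at most $a_j$ of them has sum $ka_j$, and then
$1\le k\le\Delta$. Remove this collection from the positive entries of $z$, and
increase $z_j$ by $k$. The value $za$ is unchanged, no new negative entry
appears, and $z_j+k<\Delta\le\la_j$. So the induction hypothesis applies.
\end{proof}

The next theorem completes the proof of Theorem \ref{Main}.

\begin{theorem}\label{MainR}
For every primitive tuple $a$ there is a polynomial-time algorithm that makes
$O(n^{\Delta^2})$ queries to the oracle of $S$ and lists points of $S$ whose
weights include all but at most $\rho(a)$ elements of
$w\cdot S:=\{wx:x\in S\}$. The best point on the list is a $\rho(a)$-best
solution.
\end{theorem}

\begin{proof}
As in \cite{LOW}, partition $S$ into the sets
\[
S_\tau\ :=\ \{x\in S\,:\,\min\{\la_i(x),\Delta\}=\tau_i\mbox{ for all }i\}\,,
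\qquad\tau\in\{0,\dots,\Delta\}^p\,.
\]
The algorithm is the following. Without Step 2, it is the algorithm of
\cite{LOW}.

\begin{center}
\fbox{\begin{minipage}{.92\textwidth}
\begin{enumerate}
\item For each $\tau$ with $S_\tau\ne\emptyset$, find $x_\tau$ maximizing $wx$
over $S_\tau$. For each $z\in\Z_+^p$ with $z\le\la(x_\tau)$, list one point
$x\le x_\tau$ with $\la(x)=z$.
\item List every $x\in S$ with $|\supp(x)|\le\Delta^2$.
\item Output a listed point minimizing $f(wx)$.
\end{enumerate}
\end{minipage}}
\end{center}

To find $x_\tau$, go through the at most $n^{p\Delta}\le n^{\Delta^2}$ sets $U$
with $|U\cap N_i|=\tau_i$ for all $i$. For each, query the vector whose $j$-th
entry is $n\Delta+1$ if $j\in U$, is $w_j$ if $j\in N_i\setminus U$ with
$\tau_i=\Delta$, and is $-1$ otherwise. The answer contains $U$ exactly when
$U$ is independent, and it is then a heaviest point of $S_\tau$ containing $U$.
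For Step 2, one query decides whether $x\in S$, since this is equivalent to
$\max\{xy:y\in S\}=|\supp(x)|$. The bounds on time and queries follow.

Consider each $\tau$ for which both $S_\tau$ and $I:=\{i:\tau_i=\Delta\}$ are
nonempty. Let $\mu$ agree with $\tau$ outside $I$ and vanish on $I$, and let
$t:=wx_\tau$. Then $(I,\mu,t)$ is a block whose range contains
$w\cdot S_\tau$. We show that the pattern formed by these blocks hides every
value $v=wy$, with $y\in S$, that is not the weight of a listed point.

By Step 2, $v\ge|\supp(y)|>\Delta^2\ge p\Delta$. So $\la_i(y)\ge\Delta$ for
some $i$, and hence $v$ lies in the range of one of the blocks. Suppose that
$v$ lies in the visible set of the block $(I,\mu,t)$ of some $\tau$. Then
$v=za$ for an integer vector $z\le\la(x_\tau)$ with $z_i\ge0$ for all
$i\notin I$. Lemma \ref{exchange} gives $v\in M(a,\la(x_\tau))$. So Step 1
lists a point of weight $v$, a contradiction.

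Thus at most $\rho(a)$ elements of $w\cdot S$ are missed. Every objective value
better than that of the output is the value of $f$ at one of them.
\end{proof}

The same proof shows that the algorithm of \cite{LOW}, without Step 2, already
gives a $(\rho(a)+\Delta^2)$-best solution.

\section{Doing Better Requires Exponential Time}\label{LowerBound}

We follow the method of \cite{LOW,LOW2}, which plants extra points in a
symmetric independence system and shows that a single query can reveal only a
few candidates. In this section $n=pm$ and $|N_i|=m$ for all $i$. Other values
of $n$ are handled by adding elements that lie in no independent set.

Let $S^0$ be an independence system. Say that $c\in\Z^n$ \emph{exposes}
$y\in\{0,1\}^n$ if some $x\in\{0,1\}^n$ with $x\le y$ has
$cx>\max\{cx':x'\in S^0\}$. The first lemma extends the exchange argument used
in \cite{LOW} for $a=(2,3)$.

\begin{lemma}\label{expose}
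Let $\eta\in\{0,\dots,m\}^p$, let $0\ne\zeta\in\Z^p$, let $Q\ge1$ be an
integer, and put $R:=Q\max_i|\zeta_i|$. Suppose that $S^0$ contains every $x$
with $\la(x)=\eta+\zeta$ or $\la(x)=\eta-Q\zeta$. Let $y$ be uniformly random
subject to $\la(y)=\eta$. Then any fixed $c$ exposes $y$ with probability at
most
\[
\sum_{i\in\supp(\zeta)}R\,m^{2R-2}\Big/\binom{m}{\eta_i}\,.
\]
\end{lemma}

\begin{proof}
The maxima of $cx$ and of $c^+x$ over $S^0$ are equal; call this value
$\gamma$. A point $y$ is exposed exactly when $c^+y>\gamma$. Let $y,z$ be
exposed, with $\la(y)=\la(z)=\eta$, and let them differ in $2r_i$ positions of
$N_i$. Suppose that $r_i\ge R$ for all $i\in\supp(\zeta)$. Define $u\in\R^n$ to
be $\zeta_i/(2r_i)$ on these $2r_i$ positions, for $i\in\supp(\zeta)$, and zero
elsewhere. The points
\[
\tfrac12(y+z)+u\qquad\mbox{and}\qquad\tfrac12(y+z)-Qu
\]
lie in $[0,1]^n$, and their coordinate sums over the sets $N_i$ are given by
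$\eta+\zeta$ and $\eta-Q\zeta$. A point of the cube with integer sums over the
$N_i$ is a convex combination of $0/1$ points with the same sums. So both
points lie in $\conv(S^0)$, and hence so does $\frac12(y+z)$. This contradicts
$c^+y,c^+z>\gamma$.

Now fix one exposed $z$, if there is any. For every exposed $y$ there is an
$i\in\supp(\zeta)$ with $r_i<R$. For a given $i$, this leaves at most
$\sum_{r<R}m^{2r}\le Rm^{2R-2}$ possibilities for $\supp(y)\cap N_i$.
\end{proof}

\begin{lemma}\label{adversary}
Let $Z$ be a nonempty finite set of integers disjoint from $w\cdot S^0$. For
each $v\in Z$, let $y_v$ be a random point of weight $v$ that any fixed $c$
exposes with probability at most $\varepsilon$. Suppose that an algorithm makes
at most $q$ queries and on every instance finds a $(|Z|-1)$-best solution with
probability at least $\frac12$. Then $(q+1)|Z|\varepsilon\ge\frac12$.
\end{lemma}

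\begin{proof}
Let $S$ consist of $S^0$ and all points $x\le y_v$ for $v\in Z$. Put $f(v):=-v$
for $v\in Z$ and $f(v):=0$ otherwise. As $0\in w\cdot S^0$, the elements of $Z$
are positive. So $f$ takes $|Z|$ distinct negative values on $w\cdot S$, and
every $(|Z|-1)$-best solution lies in $S\setminus S^0$.

Fix an oracle for $S^0$, and let the oracle for $S$ give the same answer
whenever that answer is optimal over $S$. Fix the random bits of the algorithm.
Let $c^1,\dots,c^q$ be its queries and $x^0$ its output when it is run on
$S^0$. If none of $c^1,\dots,c^q$ exposes any $y_v$, then the run on $S$ is the
same. If moreover $x^0\in S\setminus S^0$, then the vector $c=x^0$ exposes some
$y_v$. So the algorithm succeeds on $S$ with probability at most
$(q+1)|Z|\varepsilon$. Averaging over the random bits gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Fix a pattern whose hidden set $H$ has $\rho(a)$ elements. Let
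$L:=p!\,\lcm(a)$, let $k$ be a large integer, and put $m:=2kL$. Let $S^0$ be
the set of $x\in\{0,1\}^n$ such that, for some block $(I,\mu,t)$ of the
pattern,
\[
\la_i(x)\le\mu_i\ \mbox{ for }i\notin I
\qquad\mbox{and}\qquad
t+kL-\mu a-\sum_{i\in I}\la_i(x)a_i\ \in\ M(a_I)\,.
\]
This set is closed downward, and it contains $0$ for large $k$. For such an
$x$, the number $wx-kL$ lies in the visible set of the block. So $Z:=H+kL$ is
disjoint from $w\cdot S^0$.

Let $v\in H$, and let $(I,\mu,t)$ be a block whose range contains $v$. Then
$v<t$, and $g_I$ divides both $t-v$ and $v-\mu a$. Choose $\zeta,\xi\in\Z^p$,
supported on $I$ and independent of $k$, with $\zeta a=t-v$ and
$\xi a=v-\mu a$. Put $Q:=L-1\ge1$ and
\[
\eta_i:=\xi_i+\frac{kL}{|I|\,a_i}\quad\mbox{for }i\in I,\qquad\qquad
\eta_i:=\mu_i\quad\mbox{for }i\notin I.
\]
Then
\[
\eta a=v+kL\,,\qquad(\eta+\zeta)a=t+kL\,,\qquad(\eta-Q\zeta)a=t+kL-L(t-v)\,.
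\]
Both $0$ and $L(t-v)$ lie in $M(a_I)$, so Lemma \ref{expose} applies, with $R$
independent of $k$. For $i\in I$ and large $k$ we have
$k/2\le\eta_i\le m-k/2$, and so $\binom m{\eta_i}\ge2^{k/2}$. Thus a random $y$
with $\la(y)=\eta$ has weight $v+kL$, and any fixed $c$ exposes it with
probability $2^{-\Omega(n)}$. Lemma \ref{adversary} completes the proof.
\end{proof}

The same tools show that the exponent in Theorem \ref{MainR} has the right
order of growth.

\begin{proposition}\label{exponent}
Let $\Delta\ge5$, let $2,3,\Delta-1,\Delta$ be entries of $a$, and put
$F:=\Delta^2-3\Delta+1$. Finding a $\rho(a)$-best solution with probability at
least $\frac12$ requires $\Omega(n^{\lfloor F/5\rfloor-1})$ queries.
\end{proposition}

\begin{proof}
Apply the preceding construction to the single block $(\{p-1,p\},0,0)$. It
hides $\binom{\Delta-1}{2}=\rho(a)$ values. All weights of points of $S^0$ lie
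in $M(\Delta-1,\Delta)$, so none of them equals $F=\fr(\Delta-1,\Delta)$.

Add to $S^0$ all $x$ that use only elements of weight $2$ or $3$ and satisfy
$F+1-wx\in M(2,3)$, and add $F$ to $Z$. For large $k$ the set $Z$ now has
$\rho(a)+1$ elements and is still disjoint from $w\cdot S^0$. Enlarging $S^0$
does not increase any probability of exposure.

Write $F=2\alpha+3\beta$ with integers $\alpha,\beta\ge\lfloor F/5\rfloor-1$.
In the coordinates of the weights $2$ and $3$, let $\eta$ have entries
$(\alpha,\beta)$ and let $\zeta$ have entries $(-1,1)$; let all other entries
be zero. Lemma \ref{expose} applies with $Q=R=1$, and bounds the probability of
exposure by $O(n^{1-\lfloor F/5\rfloor})$. Now use Lemma \ref{adversary}.
\end{proof}

\section{Discussion}\label{Discussion}

Theorems \ref{Main} and \ref{Main2} identify the best polynomial-time guarantee
for every tuple, and its exact maximum for every $\Delta$. We have closed
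formulas for $\rho(a)$ when $a$ is divisible, when its entries are pairwise
coprime, and when $\Delta-1$ is an entry. For a general tuple we only have a
finite search. Can $\rho(a)$ be computed in time polynomial in $\Delta$?

A second question concerns the trade-off between time and quality. By
Proposition \ref{exponent}, the optimal guarantee can require
$n^{\Omega(\Delta^2)}$ queries already for $p=4$. On the other hand, Step 1
alone uses $O(n^{p\Delta})$ queries and loses at most $\Delta^2$ further
values. What is the best guarantee achievable with $O(n^k)$ queries, for given
$a$ and $k$?

Finally, we do not know whether inequality (\ref{star}) holds for every set $B$
as in Theorem \ref{GapTheorem}. If so, it would replace both parts of that
theorem by a single statement.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{matrix}]
For a doubly stochastic matrix we have $\sum_{i,k}x_{ik}(k-i)=0$, so the sum in
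Part 2 equals $\frac12\sum_{i,k}x_{ik}|i-k|$. For the matrix with all entries
$1/d$ this is $(d^2-1)/6$, which suffices for $d\le4$.

Let $d\ge5$. Put $\theta:=\pi/d$, $\sigma:=\sin\theta$, and
\[
h_k:=\sin((2k-1)\theta)\,,\qquad\gamma_i:=\sum_{k=1}^dh_k|i-k|\,.
\]
If $e<d$ divides $d$, then the $h_k$ sum to zero over each residue class modulo
$e$, as one sees by summing a geometric series. Also $h_{d+1-k}=-h_k$, and
hence $\gamma_{d+1-i}=-\gamma_i$. Let $s_i:=0$ for $i\in\{j,d+1-j\}$, and let
$s_i$ be the sign of $\gamma_i$ for all other $i$. Then $\sum_is_i=0$. It
follows that
\[
x_{ik}\ :=\ (1-s_ih_k)/d
\]
defines a doubly stochastic matrix that satisfies Part 1. The sum in Part 2
equals $(d^2-1)/6-\frac1{2d}\sum_is_i\gamma_i$. So it remains to prove that
\begin{equation}\label{saving}
\sum_is_i\gamma_i\ \ge\ \frac{d(d+1)(d-4)}{12}\,.
\end{equation}
We have
$\gamma_{i+1}-\gamma_i=2\sum_{k\le i}h_k=(1-\cos2i\theta)/\sigma\ge0$. Together
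with $\gamma_{d+1-i}=-\gamma_i$, this gives
\[
\gamma_i\ =\ \frac{i-(d+1)/2}{\sigma}-\frac{h_i}{2\sigma^2}\,,\qquad
\max_i|\gamma_i|\ =\ |\gamma_1|\ =\ \frac d{2\sigma}\,.
\]
The numbers $i-(d+1)/2$ and $-h_i$ have the same sign. Moreover,
$\sum_i|i-(d+1)/2|\ge(d^2-1)/4$ and $\sum_i|h_i|\ge\sum_ih_i^2=d/2$. Using
$1/\sigma>d/\pi>3d/10$, we obtain
\begin{align*}
\sum_is_i\gamma_i\ \ge\ \sum_i|\gamma_i|-\frac d\sigma
\ &\ge\ \frac1\sigma\Big(\frac{d^2-1}4+\frac d{4\sigma}-d\Big)\\
&\ge\ \frac{3d}{10}\Big(\frac{13d^2}{40}-d-\frac14\Big)\,,
\end{align*}
where the last bracket is positive for $d\ge5$. The final expression exceeds
the right-hand side of (\ref{saving}) by $d(17d^2-60d+310)/1200>0$.
\end{proof}

\end{document}
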